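\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of uniform stability for constant-coefficient
symmetric hyperbolic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} proved that a
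noncharacteristic symmetric hyperbolic boundary problem with constant
coefficients is strongly $L^2$ well-posed exactly when the uniform
Lopatinski condition holds, whatever the multiplicities of the
characteristics. Their proof, like the later one of Eller, compares the
problem with a second, maximally dissipative one. We give a
self-contained proof in which no second boundary problem appears.
Testing the equation against a single exponential solution of the
adjoint equation bounds the component of the trace orthogonal to the
stable subspace. The Lopatinski condition bounds the other component,
and the energy inequality then bounds the solution.
\end{abstract}

\section{Introduction}\label{intro}

Consider, on $\RR^{d+1}_+=\{(t,\tilde x,x_d):x_d>0\}$, the problem
\begin{equation}\label{bvp}
\begin{aligned}
&Lu:=\partial_tu+\sum_{j=1}^dA^j\partial_{x_j}u=f,\\
&\Gamma_\gamma u|_{x_d=0}=g,
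\end{aligned}
\end{equation}
in which the $A^j$ are constant $n\times n$ matrices and $A^d$ is
invertible. The boundary operator is
$\Gamma_\gamma=e^{\gamma t}\Gamma(D_t,D_{\tilde x},\gamma)e^{-\gamma t}$,
where the $k\times n$ symbol $\Gamma(\Lambda)$ is bounded and continuous
on
\[
\cP:=\{\Lambda=(\zeta,\gamma):\ \zeta=(\tau,\eta)\in\RR\times\RR^{d-1},\
\gamma>0\}.
\]
A constant matrix $\Gamma$ is the basic example. Functions are complex
valued; for a real problem this changes nothing, since real and imaginary
parts can be treated separately.

\begin{defi}\label{defsym}
$L$ is \emph{Friedrichs symmetrizable} if, for some positive definite
Hermitian matrix $S$, all the matrices $SA^j$ are Hermitian.
\end{defi}

If $u$ and $Lu$ lie in $e^{\gamma t}L^2(\RR^{d+1}_+)$, solving for
$\partial_{x_d}u$ shows that
\begin{equation}\label{reg}
e^{-\gamma t}u\in H^1\bigl(\RR_+;H^{-1}(\RR^d)\bigr).
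\end{equation}
The trace and the boundary condition therefore make sense in
$e^{\gamma t}H^{-1}(\RR^d)$.

\begin{defi}\label{defwp}
Problem \eqref{bvp} is \emph{strongly $L^2$ well-posed} if it has exactly
one solution $u\in e^{\gamma t}L^2(\RR^{d+1}_+)$ whenever $\gamma>0$,
$f\in e^{\gamma t}L^2(\RR^{d+1}_+)$ and $g\in e^{\gamma t}L^2(\RR^d)$,
and if, with $C$ independent of $\gamma,f,g$,
\begin{equation}\label{kreiss}
\gamma\|e^{-\gamma t}u\|_{L^2}^2+\|e^{-\gamma t}u|_{x_d=0}\|_{L^2}^2
\le C\bigl(\gamma^{-1}\|e^{-\gamma t}f\|_{L^2}^2
+\|e^{-\gamma t}g\|_{L^2}^2\bigr).
\end{equation}
\end{defi}

Write $\hat u(\zeta,x_d)$ for the unitary Fourier transform of
$e^{-\gamma t}u$ in $(t,\tilde x)$. The equation $Lu=f$ becomes
$\hat u'-G(\Lambda)\hat u=(A^d)^{-1}\hat f$, where
\begin{equation}\label{G}
G(\Lambda):=-(A^d)^{-1}\Bigl(\gamma+i\tau+i\sum_{j<d}\eta_jA^j\Bigr).
\end{equation}
Let $\EE_-(\Lambda)$ be the stable subspace of $G(\Lambda)$, that is, the
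sum of its generalized eigenspaces for eigenvalues of negative real part.

\begin{defi}\label{deflop}
The \emph{uniform Lopatinski condition} holds if there is a constant $C_0$
such that, for every $\Lambda\in\cP$,
\begin{equation}\label{lop}
\begin{aligned}
&\text{(i)}&&k=\rank\Gamma(\Lambda)=\dim\EE_-(\Lambda),\\
&\text{(ii)}&&|a|\le C_0|\Gamma(\Lambda)a|\quad\text{for all }
a\in\EE_-(\Lambda).
\end{aligned}
\end{equation}
\end{defi}

Kreiss \cite{K} constructed his symmetrizers to show that this condition
characterizes well-posedness for strictly hyperbolic systems. The
construction was carried over to constant multiplicities in \cite{MO,M1},
and to variable multiplicities, under structural hypotheses, in \cite{MZ}.
Gu\`es, M\'etivier, Williams and Zumbrun then found that symmetric systems
with constant coefficients require no such hypotheses. The aim of this
note is a simpler proof of their result \cite[Theorem 1.5]{GMWZ}:

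\begin{theo}\label{main}
Let $L$ be Friedrichs symmetrizable. Then strong $L^2$ well-posedness of
\eqref{bvp} is equivalent to the uniform Lopatinski condition.
\end{theo}

The difficulty is to estimate the trace, since the energy inequality then
controls the interior norm. When $f=0$, the vector $\hat u(\zeta,0)$ lies
in $\EE_-(\Lambda)$, and (ii) is the required estimate; this argument is
in Serre's book \cite[p.~199]{S}. According to \cite[Remark 1.6]{GMWZ}, it
did not seem to extend to $f\ne0$. We observe that it does, because
$\hat u(\zeta,0)$ always lies within a distance
$C\gamma^{-1/2}\|\hat f(\zeta,\cdot)\|_{L^2}$ of $\EE_-(\Lambda)$. This
bound (Lemma \ref{trace}) is the dual form of the energy inequality for the
\emph{homogeneous} adjoint equation.

\begin{rem}\label{compare}
1. The proof in \cite{GMWZ} chooses a maximally dissipative boundary
condition for $L$, invokes existence and estimates for that auxiliary
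problem, and compares the two problems to obtain an a priori estimate. For
existence it then uses an adjoint boundary condition, the fact that this
condition inherits the Lopatinski property, and the duality theory of
\cite[Chapter 7]{CP}. Eller \cite{E}, who also treats characteristic
boundaries and estimates with loss, gets existence by solving the
transformed equation. His estimate still rests on the comparison: he splits
$A^d$ into positive and negative blocks, proves the estimate for the
resulting dissipative condition, and solves an auxiliary problem for it.

2. In the proof below the only boundary condition is $\Gamma$. There is no
dissipative problem and no adjoint boundary problem. We do not split $A^d$,
nor do we need to relate $\dim\EE_-$ to its signature. Beyond linear algebra
and textbook analysis, no result is quoted.

3. The ingredients are classical. The energy inequality is that of
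Friedrichs \cite{F}. The description of decaying adjoint solutions through
$\EE_-^\perp$ is the one normally used to verify the Lopatinski condition
for the adjoint problem; see \cite[Chapter 7]{CP} and
\cite[Chapter 4]{BS}. Estimating a forced solution by means of free adjoint
solutions is a standard device in control theory \cite{DR}. In solving
frequency by frequency we follow \cite{H,E}, and the proof of necessity is
the usual localization in frequency, which goes back to \cite{K}. What we
add is the use of Lemma \ref{trace}, proved by duality, in place of the
comparison argument.
\end{rem}

Section \ref{resolvent} contains the whole proof. Section \ref{other}
comments on its scope.

\section{Symmetric resolvent-type equations}\label{resolvent}

We first work at a fixed frequency. Let $(\cdot,\cdot)$ and $|\cdot|$ be
the inner product and norm of $\CC^n$, and let $\langle\cdot,\cdot\rangle$
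and $\|\cdot\|$ be those of $L^2=L^2(\RR_+;\CC^n)$. Matrices carry the
operator norm. On $H^1=H^1(\RR_+;\CC^n)$ consider an operator with constant
coefficients and its formal adjoint,
\[
Pu:=Au'+Bu,\qquad P^*v:=-Av'+B^*v.
\]

\begin{ass}\label{pos}
$A$ is Hermitian and invertible, and there is $\alpha>0$ such that
$\re(Bh,h)\ge\alpha|h|^2$ for all $h\in\CC^n$.
\end{ass}

Note that $P^*$ satisfies this assumption along with $P$, with the same
$\alpha$. Put $G:=-A^{-1}B$ and let $\EE_-$ be the stable subspace of $G$.

\begin{exam}\label{ex}
If $S$ symmetrizes $L$, the transform of $SL$ is the operator $P(\Lambda)$
with
\[
A=SA^d,\qquad B=S\Bigl(\gamma+i\tau+i\sum_{j<d}\eta_jA^j\Bigr).
\]
Here $\re(Bh,h)=\gamma(Sh,h)$, so Assumption \ref{pos} holds with
$\alpha=s\gamma$, where $s>0$ is the least eigenvalue of $S$. The matrix
$G$ is \eqref{G}.
\end{exam}

For real $\xi$ the matrix $i\xi A+B=A(i\xi-G)$ has positive definite real
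part, and so is invertible. Thus $G$ has no eigenvalue on the imaginary
axis. The solutions of $Pu=0$ in $H^1$ are the functions $e^{xG}a$ with
$a\in\EE_-$.

For $u,v\in H^1$, integrating $(Au,v)'$ over $\RR_+$ gives Green's formula
\begin{equation}\label{green}
(u(0),Av(0))=\langle u,P^*v\rangle-\langle Pu,v\rangle.
\end{equation}
For $v=u$ it reads
$2\re\langle Bu,u\rangle=(Au(0),u(0))+2\re\langle Pu,u\rangle$. Since
$2\|Pu\|\|u\|\le\alpha\|u\|^2+\alpha^{-1}\|Pu\|^2$, we obtain the energy
inequality
\begin{equation}\label{energy}
\alpha\|u\|^2\le|(Au(0),u(0))|+\alpha^{-1}\|Pu\|^2.
\end{equation}

\begin{lem}\label{trace}
Under Assumption \ref{pos}, every $u\in H^1$ satisfies
\begin{equation}\label{dist}
\dist(u(0),\EE_-)^2\le|A^{-1}|\,\alpha^{-1}\|Pu\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $b$ be the orthogonal projection of $u(0)$ on $\EE_-^\perp$, and set
\[
v(x):=A^{-1}e^{-xG^*}b.
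\]
The orthogonal complement of the stable subspace of $G$ is the unstable
subspace of $G^*$, so $v$ decays exponentially and belongs to $H^1$. From
$-G^*=B^*A^{-1}$ we get $Av'=B^*v$, that is, $P^*v=0$. As $Av(0)=b$, the
energy inequality for $P^*$ gives $\alpha\|v\|^2\le|A^{-1}||b|^2$. Hence,
by \eqref{green},
\[
|b|^2=(u(0),b)=-\langle Pu,v\rangle
\le\|Pu\|\,\bigl(|A^{-1}|/\alpha\bigr)^{1/2}|b|.\qedhere
\]
\end{proof}

The decay of $v$ served only to justify the integrations by parts. Neither
its rate nor the size of the spectral projectors of $G$ enters the
estimate, which is why glancing and multiple characteristics cause no
trouble.

\begin{prop}\label{ode}
Let Assumption \ref{pos} hold, let $k=\dim\EE_-$, and let $\Gamma$ be a
$k\times n$ matrix with $|a|\le C_0|\Gamma a|$ for $a\in\EE_-$. Then
\[
T:H^1\to L^2\times\CC^k,\qquad Tu:=(Pu,\Gamma u(0)),
\]
is an isomorphism, and
\begin{equation}\label{est}
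\alpha\|u\|^2+|u(0)|^2\le C\bigl(\alpha^{-1}\|Pu\|^2+|\Gamma u(0)|^2\bigr)
\qquad(u\in H^1),
\end{equation}
where $C$ depends only on upper bounds for $C_0$, $|\Gamma|$, $|A|$ and
$|A^{-1}|$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{ode}]
Write $u(0)=a+b$ with $a\in\EE_-$ and $b\perp\EE_-$. Then
\[
|u(0)|\le C_0|\Gamma a|+|b|\le C_0|\Gamma u(0)|+(1+C_0|\Gamma|)\,|b|.
\]
Lemma \ref{trace} now bounds $|u(0)|^2$ by the right side of \eqref{est},
and \eqref{energy} then does the same for $\alpha\|u\|^2$. This proves
\eqref{est}. In particular $T$ is injective.

To solve $Tu=(f,g)$, extend $f$ by zero to $\RR$ and apply the Fourier
multiplier $(i\xi A+B)^{-1}$, which is continuous and $O(|\xi|^{-1})$ at
infinity. Restricting to $\RR_+$ gives $w\in H^1$ with $Pw=f$. The map
$\Gamma:\EE_-\to\CC^k$ is injective, hence bijective, so
$\Gamma a=g-\Gamma w(0)$ for some $a\in\EE_-$. Then $u=w+e^{xG}a$ is a
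solution. Thus $T$ is a bounded bijection, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $P(\Lambda)$ as in Example \ref{ex}, put
$T(\Lambda)w:=(P(\Lambda)w,\Gamma(\Lambda)w(0))$. This operator from $H^1$
to $L^2\times\CC^k$ is norm continuous in $\Lambda=(\zeta,\gamma)$. By the
theorems of Plancherel and Fubini, \eqref{reg} means that
$(1+|\zeta|)^{-1}\hat u\in L^2(\RR^d;H^1)$, and the transform of the trace
is then $\hat u(\zeta,0)$. Consequently a function
$u\in e^{\gamma t}L^2(\RR^{d+1}_+)$ solves \eqref{bvp} if and only if, for
almost every $\zeta$,
\begin{equation}\label{fibre}
\hat u(\zeta,\cdot)\in H^1\quad\text{and}\quad
T(\Lambda)\hat u(\zeta,\cdot)=\bigl(S\hat f(\zeta,\cdot),\hat g(\zeta)\bigr).
\end{equation}

\emph{Sufficiency.} Assume \eqref{lop}. By Proposition \ref{ode} every
$T(\Lambda)$ is invertible, so \eqref{fibre} determines $\hat u$ uniquely.
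The function so defined is measurable, because $T(\Lambda)^{-1}$ is
continuous in $\Lambda$. It satisfies \eqref{est} with $\alpha=s\gamma$ and
with $C$ independent of $\Lambda$. Integrating in $\zeta$ shows that it is
the transform of a function $u\in e^{\gamma t}L^2(\RR^{d+1}_+)$, which
solves \eqref{bvp} and satisfies \eqref{kreiss}.

\emph{Necessity.} Assume strong $L^2$ well-posedness. Fix
$\Lambda_0=(\zeta_0,\gamma)$ and $a\in\EE_-(\Lambda_0)$. Put
$w(x)=e^{xG(\Lambda_0)}a$, and let $K\subset\RR^d$ be a ball centered at
$\zeta_0$. Then $\hat u=\mathbf 1_K(\zeta)w(x_d)$ is the solution for the
square integrable data $\hat f=\mathbf 1_KS^{-1}P(\Lambda)w$ and
$\hat g=\mathbf 1_K\Gamma(\Lambda)a$. So \eqref{kreiss} gives
\[
|a|^2\le\frac{C}{\vol K}\int_K
\bigl(\gamma^{-1}\|S^{-1}P(\Lambda)w\|^2+|\Gamma(\Lambda)a|^2\bigr)\,d\zeta.
\]
The integrand is continuous and $P(\Lambda_0)w=0$. Shrinking $K$ to
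$\zeta_0$ yields $|a|^2\le C|\Gamma(\Lambda_0)a|^2$, which is (ii). It
follows that $\dim\EE_-(\Lambda)\le\rank\Gamma(\Lambda)\le k$ on $\cP$.

Now fix $\gamma$ and $K$, and solve \eqref{bvp} with $f=0$ and
$\hat g=\mathbf 1_Ke_j$, where $e_1,\dots,e_k$ is a basis of $\CC^k$. By
\eqref{fibre}, for almost every $\zeta\in K$ all the $e_j$ lie in
$\Gamma(\Lambda)\EE_-(\Lambda)$. So $\dim\EE_-(\Lambda)\ge k$ at some point
of $\cP$. This dimension is constant, since $\cP$ is connected and
$G(\Lambda)$ is continuous with no imaginary eigenvalue. This proves (i).
\end{proof}

\section{The nonsymmetric and variable-coefficient cases}\label{other}

Symmetry was used only to exclude imaginary eigenvalues of $G$ and to obtain
the two bounds
\begin{equation}\label{two}
\alpha\|u\|^2\le C\bigl(|u(0)|^2+\alpha^{-1}\|Pu\|^2\bigr),\qquad
\dist(u(0),\EE_-)^2\le C\alpha^{-1}\|Pu\|^2.
\end{equation}
Neither involves a boundary condition. Proposition \ref{ode} therefore holds,
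with the same proof, for any family $P=d/dx-G(\Lambda)$ in which
$G(\Lambda)$ has no imaginary eigenvalue and \eqref{two} holds uniformly.

In this form it contains the general principle of
\cite[Proposition 2.6]{GMWZ}, which those authors also adapt to viscous
problems. Their hypothesis is that, for some constant matrix $\tilde\Gamma$,
the problem $(P,\tilde\Gamma)$ is uniquely solvable and satisfies
\eqref{est} uniformly. The first bound in \eqref{two} is then immediate.
For the second, solve $Pw=Pu$ with $\tilde\Gamma w(0)=0$; then
$u(0)-w(0)\in\EE_-$ and $|w(0)|^2\le C\alpha^{-1}\|Pu\|^2$. This is their
comparison argument, which Lemma \ref{trace} makes unnecessary for
symmetric systems.

Finally, the restriction to constant coefficients cannot simply be dropped
from Theorem \ref{main}. That question was left open in
\cite[Section 3]{GMWZ}. M\'etivier \cite{M2} has since given a symmetric
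system with variable coefficients and variable multiplicities for which the
uniform Lopatinski condition does not ensure well-posedness.

\end{document}
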